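\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\mathsf{T}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{On anticommuting matrices of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $e_1,\dots,e_k$ be pairwise anticommuting complex $n\times n$ matrices. Hrube\v{s} proved that $\sum_i\rk(e_i^n)\le(2\log_2n+1)n$, and asked whether $k=O(\log n)$ when all the ranks are at least $2n/3$. We prove that, for an absolute constant $c>0$,
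\begin{enumerate}
\item $\sum_i\rk(e_i^t)\le(2\log_2n+1)n$ holds already for $t\ge4\log_2n+4$,
\item for every $t$, the sum can be as large as $n^{1+c/t^2}$,
\item\label{abs:3} there are families with $k\ge\lfloor 2^{c\eps\sqrt{\log n}}\rfloor$ in which $e_1^2=\dots=e_k^2$ has rank at least $(1-\eps)n$,
\item\label{abs:4} if $e_1^2=\dots=e_k^2$ has rank at least $n-cn/\sqrt{\log 2n}$ then $k\le2\log_2n+4$.
\end{enumerate}
By \ref{abs:3}, the answer to the question is negative. For families with a common square, \ref{abs:3} and \ref{abs:4} determine the corank at which the logarithmic bound breaks down, up to a factor of $\log\log n$.
\end{abstract}

\section{Introduction}

Matrices $e_1,\dots,e_k\in\C^{n\times n}$ form an \emph{anticommuting family} if $e_ie_j=-e_je_i$ for all $i\ne j$. When they are invertible, it is classical that $k\le2\log_2n+1$, and representations of Clifford algebras attain this bound if $n$ is a power of two (see \cite{Shapiro}). Hrube\v{s} \cite{H14} studied how much of this survives for singular matrices. He proved that every anticommuting family satisfies
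\begin{equation}\label{eq:old}
\sum_{i=1}^k\rk(e_i^n)\le(2\log_2n+1)n\,,
\end{equation}
and that $k=O(\log n)$ if all the ranks are $n-O(n/\log n)$. He also posed the following problem, expecting a positive answer.

\begin{question}[\cite{H14}]\label{question}
Does $\rk(e_1),\dots,\rk(e_k)\ge2n/3$ imply $k=O(\log n)$?
\end{question}

\noindent
We show that it does not: $k$ can be $2^{\Omega(\sqrt{\log n})}$, even if $2/3$ is replaced by any constant below one. We also reduce the exponent $n$ in (\ref{eq:old}) to $O(\log n)$. The inequality then restricts nilpotent matrices, about which (\ref{eq:old}) says nothing. An exponent of at least $(\log n)^{1/2-o(1)}$ turns out to be necessary.

The closest later work concerns sums of squares. Let $\sigma(k)$ be the least number of complex bilinear forms whose squares add up to $(x_1^2+\dots+x_k^2)(y_1^2+\dots+y_k^2)$. It was conjectured in \cite{H14} that $\sum\rk(e_i^2)=O(n\log n)$, and shown that this would give $\sigma(k)=\Omega(k^2/\log k)$. The conjecture is therefore refuted by Hrube\v{s}'s bound $\sigma(k)=O(k^{1.62})$ \cite{H24}. The recent bound $\sigma(k)\le k^{\sqrt2+o(1)}$ of Gaspers \cite[Theorem 35]{Gaspers} yields families with $\sum\rk(e_i^2)\ge n^{\sqrt2-o(1)}$. However, the matrices obtained from these formulas have rank $o(n)$ and satisfy $e_i^3=0$. To our knowledge, both Question \ref{question} and the bound $\sum\rk(e_i^3)=O(n\log n)$ have remained open.

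\section{The rank of anticommuting families and their powers}\label{sec:results}

For $t\ge2$, let $\rho_t(n)$ be the maximum of $\sum_i\rk(e_i^t)$ over all anticommuting families in $\C^{n\times n}$. Our first result strengthens (\ref{eq:old}).

\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item\label{up:1} If $t\ge4\log_2n+4$ then $\rho_t(n)\le(2\log_2n+1)n$.
\item\label{up:2} For every integer $p\ge1$, $\rho_{2p}(n)\le p\lceil n^{2/p}\rceil n$.
\end{enumerate}
\end{theorem}
\noindent
Equality holds in \ref{up:1} if $n$ is a power of two. On the other hand, no constant exponent gives a bound $n^{1+o(1)}$:

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that $\rho_t(n)\ge n^{1+c/t^2}$ for all $n\ge1$ and $t\ge2$.
\end{theorem}

\begin{cor}\label{cor:threshold}
If $t=t(n)$ satisfies $\rho_t(n)=O(n\log n)$ then $t=\Omega(\sqrt{\log n/\log\log n})$.
\end{cor}

We say that a family has a \emph{common square} $z$ if $e_1^2=\dots=e_k^2=z$. The families arising from sum-of-squares formulas are of this kind. Since $\rk(e_i)\ge\rk(z)$, the next theorem with $\eps=1/3$ answers Question \ref{question}.

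\begin{theorem}\label{thm:large}
There is a constant $c>0$ such that for every $n\ge 1$ and $0<\eps\le1$, there is an anticommuting family of at least $\lfloor2^{c\eps\sqrt{\log n}}\rfloor$ matrices in $\C^{n\times n}$ with a common square of rank at least $(1-\eps)n$.
\end{theorem}
\noindent
Thus $k$ can exceed $\log^2n$ already for some $\eps=O(\log\log n/\sqrt{\log n})$. For families with a common square, this is optimal apart from the factor $\log\log n$:

\begin{theorem}\label{thm:common}
There is a constant $c>0$ with the following property. If an anticommuting family $e_1,\dots,e_k\in\C^{n\times n}$ has a common square of rank at least $n(1-c/\sqrt{\log2n})$ then $k\le2\log_2n+4$.
\end{theorem}
\noindent
For comparison, \cite[Theorem 9]{H14} needs corank $O(n/\log n)$, but allows the squares to differ. A common square also permits a smaller exponent than Theorem \ref{thm:upper}:

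\begin{cor}\label{cor:common}
There is a constant $C$ such that every anticommuting family in $\C^{n\times n}$ with a common square satisfies $\sum_i\rk(e_i^t)\le(2\log_2n+4)n$ whenever $t\ge C(\log2n)^{3/4}$.
\end{cor}

Some gaps remain. We do not know whether Theorem \ref{thm:common} holds when the squares differ, nor where the threshold lies between Corollary \ref{cor:threshold} and Theorem \ref{thm:upper}. We also do not know the largest possible $k$ in Question \ref{question}. Showing that Theorem \ref{thm:lower} is tight for large fixed $t$, or Theorem \ref{thm:large} for fixed $\eps$, would give a superlinear lower bound on $\sigma(k)$.

\paragraph{Notation and organisation}
Logarithms are binary, $[k]=\{1,\dots,k\}$, and $[x^i]f$ is the coefficient of $x^i$ in $f$. For an operator $g$ and a subspace $N$, $g^{-1}N$ is the preimage of $N$. The constants implicit in Sections \ref{sec:examples}--\ref{sec:common} are absolute.

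Section \ref{sec:examples} contains the constructions behind Theorems \ref{thm:lower} and \ref{thm:large}. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}, and Theorem \ref{thm:common} with its corollary in Section \ref{sec:common}. Section \ref{sec:sos} returns to sums of squares.

\section{Examples of large anticommuting families}\label{sec:examples}

Call a family \emph{layered} if the underlying space is a direct sum $V_0\oplus V_1\oplus V_2$ and every $e_i$ maps $V_0$ to $V_1$, $V_1$ to $V_2$, and $V_2$ to zero. Example 1 is a large layered family whose common square can have rank $\Omega(n)$. Example 2 amplifies the rank.

\paragraph{Example 1 - vertex operators}
Call $m$ \emph{admissible} if $m-1\in\{1,2,4,8,\dots\}$.

\begin{prop}\label{prop:base}
Let $m$ be admissible and $1\le T\le m$. For some $1\le n\le2^{O(mT)}$, there is a layered anticommuting family of $2^m$ matrices in $\C^{n\times n}$ with a common square of rank at least $\frac14\exp(-m/T)\,n$. In particular, if $T=m$, the rank is at least $n/11$.
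\end{prop}

The operators below are the lattice vertex operators of Frenkel, Kac and Segal, without the usual sign correction. Their commutation rule is standard \cite[Chapter 5]{Kac}, but we derive it. Their use here was suggested by the appearance of the partition function in \cite{Gaspers}. Choosing lattice points on a sphere is the idea of Behrend \cite{Behrend}.

\begin{proof}
\emph{The operators.} Set $\kappa_0:=m-1$ and $\kappa_1=\dots=\kappa_m:=1$. For $\alpha,\beta\in\Z^{m+1}$, let $\langle\alpha,\beta\rangle:=\sum_{a=0}^m\kappa_a\alpha_a\beta_a$. Let $P$ be the ring of complex polynomials in the variables $\xi_{a,j}$, $0\le a\le m$, $j\ge1$, graded by $\deg\xi_{a,j}=j$. Define a power series and a substitution by
\[
H_\alpha(x):=\exp\Big(\sum_{a,j}\alpha_a\xi_{a,j}x^j/j\Big)\,,\qquad S_\alpha(x):\ \xi_{a,j}\mapsto\xi_{a,j}-\kappa_a\alpha_ax^{-j}\,.
\]
Substituting inside the exponential gives an identity of power series in $y$,
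\begin{equation}\label{eq:ope}
S_\alpha(x)H_\beta(y)=(1-y/x)^{\langle\alpha,\beta\rangle}H_\beta(y)\,.
\end{equation}
Let $F$ be the direct sum of copies $P[\gamma]$ of $P$, indexed by $\gamma\in\Z^{m+1}$. For $f\in P$, put
\[
Y_\alpha(x)(f[\gamma]):=x^{\langle\alpha,\gamma\rangle}H_\alpha(x)\cdot(S_\alpha(x)f)\,[\gamma+\alpha]\,.
\]
Every coefficient of $Y_\alpha(x)$ is a linear operator on $F$. Let $v_\alpha:=[x^0]Y_\alpha(x)$.

Write $d:=\langle\alpha,\beta\rangle$ and
\[
G(x,y):=x^{\langle\alpha,\gamma\rangle}y^{\langle\beta,\gamma\rangle}H_\alpha(x)H_\beta(y)\cdot(S_\alpha(x)S_\beta(y)f)\,[\gamma+\alpha+\beta]\,.
\]
The exponents of $x$ and $y$ in $G$ are bounded below. By (\ref{eq:ope}),
\[
(v_\alpha v_\beta+v_\beta v_\alpha)(f[\gamma])=[x^0y^0]\big(x^d(1-y/x)^d+y^d(1-x/y)^d\big)G(x,y)\,,
\]
where the two summands are expanded in powers of $y/x$ and $x/y$ respectively. If $d$ is odd and positive, they cancel. If $d=-1$, they add up to $\sum_{i+j=-1}x^iy^j$, with $i,j\in\Z$, and the right hand side is $[x^1]G(x,x)=[x^1]Y_{\alpha+\beta}(x)(f[\gamma])$.

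For $\lambda\in\{-1,1\}^m$, abbreviate $v_{(1,\lambda)}$ to $v_\lambda$. We have
\[
\langle(1,\lambda),(1,\mu)\rangle=2\,|\{a:\lambda_a=\mu_a\}|-1\,,
\]
which is odd and positive unless $\mu=-\lambda$. Let $\omega:=(2,0,\dots,0)$ and $z:=[x^1]Y_\omega(x)$. Then $v_\lambda v_\mu+v_\mu v_\lambda$ equals $z$ if $\mu=-\lambda$, and is zero otherwise, including when $\mu=\lambda$. Hence the $2^m$ operators
\begin{equation}\label{eq:family}
v_\lambda+v_{-\lambda}\,,\qquad\sqrt{-1}\,(v_\lambda-v_{-\lambda})\qquad(\lambda_1=1)
\end{equation}
anticommute and have the common square $z$.

\emph{Finite pieces.} Let $F_{\ell,w}$ be spanned by the $f[\gamma]$ with $f$ homogeneous, $\gamma_0=\ell$ and $2\deg f+\gamma_1^2+\dots+\gamma_m^2=w$. Its dimension $a_w$ does not depend on $\ell$, and
\[
\Theta(q):=\sum_{w\ge0}a_wq^w=\prod_{j\ge1}(1-q^{2j})^{-(m+1)}\Big(\sum_{i\in\Z}q^{i^2}\Big)^m\,.
\]
On $P[\gamma]$, the operator $v_\alpha$ changes the degree by $-\langle\alpha,\gamma\rangle$. So $v_\lambda$ increases $\ell$ by one and $w$ by $m-2(m-1)\ell$. In particular, it maps
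\[
F_{0,w}\longrightarrow F_{1,w+m}\longrightarrow F_{2,w+2}\,.
\]
Restrict the operators (\ref{eq:family}) to the sum of these three spaces, redefining them to be zero on the last one. This gives a layered anticommuting family of dimension $n_w:=a_w+a_{w+m}+a_{w+2}$ with a common square. The rank $r_w$ of this square is the rank of $z$ on $F_{0,w}$.

\emph{The rank of $z$.} Write $H_\omega(y)=\sum_jh_jy^j$. For $j\ge1$, $h_j$ equals $2\xi_{0,j}/j$ plus a polynomial in $\xi_{0,1},\dots,\xi_{0,j-1}$, and it is homogeneous of degree $j$. We can therefore take $h_1,h_2,\dots$ as variables in place of $\xi_{0,1},\xi_{0,2},\dots$. Let $M:=\langle\omega,\omega\rangle=4(m-1)$. The substitution $S_\omega(x)$ fixes $\xi_{a,j}$ for $a\ge1$ and, by (\ref{eq:ope}), it sends $h_j$ to $\sum_{i=0}^j(-1)^i\binom Mih_{j-i}x^{-i}$. Hence $z$ has an integer matrix in the basis of monomials in the new variables.

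Since $M$ is a power of two, $\binom Mi$ is even for $0<i<M$. For a monomial $f$, we thus have $S_\omega(x)f\equiv f+\sum_{i\ge1}f_ix^{-iM}$ modulo 2, for some integer polynomials $f_i$. If $\gamma_0=0$, this gives
\[
z(f[\gamma])\equiv\Big(h_1f+\sum_{i\ge1}h_{1+iM}f_i\Big)[\gamma+\omega]\pmod2\,.
\]
Call a monomial \emph{good} if it contains no $h_{1+iM}$ with $i\ge1$. Consider the submatrix of $z$ with columns $f[\gamma]\in F_{0,w}$ and rows $h_1f[\gamma+\omega]$, where $f$ is good. It is the identity modulo 2, and so it is invertible over $\C$. Counting good monomials, we obtain for $0<q<1$
\begin{equation}\label{eq:rank}
\sum_wr_wq^w\ge\Theta(q)\prod_{i\ge1}(1-q^{2(1+iM)})\,.
\end{equation}

\emph{The choice of $w$.} Set $q:=\exp(-1/T)$. Then $q^{2M}\le\exp(-4)$, and the product in (\ref{eq:rank}) is at least $0.98$. Moreover,
\[
\ln\prod_{j\ge1}(1-q^j)^{-1}=\sum_{i\ge1}\frac1{i(q^{-i}-1)}\le\sum_{i\ge1}\frac T{i^2}\le2T\,,\qquad\sum_{i\in\Z}q^{i^2/2}\le1+4T\le\exp(2T)\,.
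\]
Hence $1\le\Theta(q)\le\Theta(\sqrt q)\le\exp(5mT)$. With $w_0:=14mT^2$, the inequality $r_w\le a_w$ gives
\[
\sum_{w>w_0}r_wq^w\le q^{w_0/2}\Theta(\sqrt q)\le\exp(-2mT)<0.02\,.
\]
So $\sum_{w\le w_0}r_wq^w>\frac34\Theta(q)$, whereas $\sum_wn_wq^w\le3q^{-m}\Theta(q)$. Therefore some $w\le w_0$ satisfies $r_w>\frac14q^mn_w$. For this $w$, $1\le n_w\le3q^{-m-w_0}\Theta(q)\le2^{O(mT)}$.
\end{proof}

\paragraph{Example 2 - tensor powers}
Let $e_1,\dots,e_k\in\C^{n\times n}$ be a layered anticommuting family with a common square $z$ of rank $\delta n>0$. Then $z^2=0$. Also $\delta\le1/3$, since each layer has dimension at least $\rk(z)$. Let $J$ act as $(-1)^\ell$ on $V_\ell$, so that $J$ anticommutes with every $e_i$. The \emph{$s$-th power} of the family is the usual graded tensor power
\[
E_i:=\sum_{a=1}^sJ^{\otimes(a-1)}\otimes e_i\otimes I^{\otimes(s-a)}\,,\qquad i\in[k]\,.
\]
Summands with different $a$ anticommute, whatever their indices $i$. Hence $E_1,\dots,E_k$ is an anticommuting family of dimension $n^s$ with the common square $Z:=\sum_aI^{\otimes(a-1)}\otimes z\otimes I^{\otimes(s-a)}$.

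\begin{lemma}\label{lem:power}
Let $X$ be a sum of $s$ independent random variables, each taking the values $1,-1,0$ with probabilities $\delta,\delta,1-2\delta$. Then for all integers $t\ge1$ and $j$,
\[
\dim\ker Z^t=n^s\Pr[-t<X\le t]\,,\qquad\Pr[X=j]\le(\delta s)^{-1/2}\,.
\]
In particular, $\dim\ker Z\le2(\delta s)^{-1/2}n^s$ and $\rk(Z^t)\ge n^s\Pr[X\ge t]$.
\end{lemma}

\begin{proof}
The matrix $z$ has $\delta n$ Jordan blocks of size two, and the others have size one. So it is the raising operator of a representation of $\mathfrak{sl}_2$ in which the weights $1,-1,0$ occur with frequencies $\delta,\delta,1-2\delta$. Then $Z$ is the raising operator of the $s$-th tensor power, whose weights are distributed as $X$. An irreducible component of dimension $d$ has the weights $d-1,d-3,\dots,1-d$. Exactly $\min(d,t)$ of them lie in $(-t,t]$, and this is also the dimension of the kernel of $Z^t$ on the component.

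For the second statement, $\delta\le1/3$ gives $|1-4\delta\sin^2(\theta/2)|\le1-2\delta\sin^2(\theta/2)\le\exp(-2\delta\theta^2/\pi^2)$ for $|\theta|\le\pi$. By Fourier inversion,
\[
\Pr[X=j]\le\frac1{2\pi}\int_{-\pi}^\pi|1-4\delta\sin^2(\theta/2)|^s\,d\theta\le\sqrt{\frac\pi{8\delta s}}\,.
\]
The bound on $\rk(Z^t)$ uses the symmetry of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For an admissible $m$, take the family from Proposition \ref{prop:base} with $T=m$, and its $s$-th power with $s:=\lceil176/\eps^2\rceil$. We obtain $2^m$ matrices of dimension $n'\le2^{Cm^2/\eps^2}$, where $C$ is a constant. As $\delta\ge1/11$, Lemma \ref{lem:power} gives $\dim\ker Z\le\eps n'/2$.

Given $n$, let $m$ be the largest admissible number with $(C+1)m^2\le\eps^2\log n$. If there is none, $\eps\sqrt{\log n}$ is bounded, and the identity matrix alone suffices when $c$ is small. Otherwise, $m\ge\eps\sqrt{\log n}/(2\sqrt{C+1})$ and $n'\le2^{-m^2/\eps^2}n\le\eps n/2$. Take the direct sum of $\lfloor n/n'\rfloor$ copies of each $E_i$, padded with zeros to dimension $n$. The kernel of the common square has dimension at most $\eps n/2+n'\le\eps n$.
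\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For an admissible $m\ge17$, we first construct $2^m$ anticommuting matrices of dimension $n'\le2^{Cmt^2}$ whose common square satisfies $\rk(Z^t)\ge2^{-m/2}n'$. We again take the $s$-th power of the family from Proposition \ref{prop:base}. By Lemma \ref{lem:power}, it is enough to have $Ts=O(t^2)$ and $\Pr[X\ge t]\ge2^{-m/2}$. Let $B:=\lfloor m/10\rfloor$.

If $t\le B$, set $T:=10t$ and $s:=t$. Then
\[
\Pr[X\ge t]=\delta^t\ge4^{-t}\exp(-m/10)\ge11^{-m/10}\ge2^{-m/2}\,.
\]
If $t>B$, set $T:=m$, $u:=\lceil t/B\rceil$ and $s:=176u^2B=O(t^2/m)$. Split the summands of $X$ into $B$ groups of size $176u^2$. By Lemma \ref{lem:power}, the sum of a group lies in $(-u,u)$ with probability at most $1/2$. By symmetry, it is at least $u$ with probability at least $1/4$. Hence $\Pr[X\ge t]\ge4^{-B}\ge2^{-m/2}$.

Given $n$, let $m\ge17$ be the largest admissible number with $Cmt^2\le\log n$. The direct sum of $\lfloor n/n'\rfloor$ copies has dimension at least $n/2$. Since $\rk(E_i^t)\ge\rk(Z^t)$, we obtain
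\[
\rho_t(n)\ge2^m\cdot2^{-m/2}\cdot n/2\ge2^{m/4}n\ge n^{1+1/(8Ct^2)}\,.
\]
If no such $m$ exists, then $n^{c/t^2}\le2$ for $c:=1/(17C)$. For $n\ge2$, direct sums of the three Pauli matrices give $\rho_t(n)\ge6\lfloor n/2\rfloor\ge2n$. The case $n=1$ is trivial.
\end{proof}

\section{Upper bounds on the rank of powers}\label{sec:upper}

Let $e_1,\dots,e_k\in\C^{n\times n}$ anticommute. The squares $z_i:=e_i^2$ commute with every $e_j$. For $A\subseteq[k]$, let $e_A$ be the product of the $e_i$, $i\in A$, in increasing order, and let $z_A:=\prod_{i\in A}z_i$. The following is essentially \cite[Lemma 8]{H14}.

\begin{lemma}\label{lem:indep}
The matrices $e_A$, where $z_A\ne0$ and $|A|$ has a given parity, are linearly independent.
\end{lemma}

\begin{proof}
The matrix $e_ie_A-(-1)^{|A|}e_Ae_i$ is zero if $i\notin A$, and equals $\pm2z_ie_{A\setminus\{i\}}$ otherwise. Suppose that $\sum c_Ae_A=0$ is a non-trivial relation, and let $A_0$ be a maximal set with $c_{A_0}\ne0$. Take the commutator or anticommutator of the relation, according to the current parity, with each $e_i$, $i\in A_0$, in turn. Only the term of $A_0$ survives, and we obtain $z_{A_0}=0$, a contradiction.
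\end{proof}

The new ingredient is an inequality for commuting matrices.

\begin{lemma}\label{lem:comm}
Let $z_1,\dots,z_k\in\C^{n\times n}$ commute, and assume that every product of $p$ of them with distinct indices is zero. Then $\sum_i\rk(z_i^p)\le(p-1)n$.
\end{lemma}

\begin{proof}
We can assume $p\ge2$. Let $x_i:=c_iz_i$ with $c_i\in\C$. Let $\tau_s^i$ be the $s$-th elementary symmetric polynomial in the $x_l$, $l\ne i$, and let $\tau_s^{ij}$ be the same with $l\ne i,j$. Consider the block matrix $G$ with the blocks
\[
G_{ij}:=\sum_{s=0}^{p-2}(-1)^s(x_i\tau_s^i)\cdot x_j^{p-1-s}\,,\qquad i,j\in[k]\,.
\]
Each $s$ contributes a product of a block column and a block row, and so $\rk(G)\le(p-1)n$.

If $i\ne j$, we have $\tau_s^i=\tau_s^{ij}+x_j\tau_{s-1}^{ij}$, where $\tau_{-1}^{ij}=0$. The sum then telescopes to $G_{ij}=(-1)^px_ix_j\tau_{p-2}^{ij}$, which is zero by the assumption. Hence $\sum_i\rk(G_{ii})\le(p-1)n$.

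The entries of $G_{ii}$ are polynomials in $c_1,\dots,c_k$. If $c_i=1$ and the other $c_l$ vanish, then $G_{ii}=z_i^p$. So a generic choice of $c_1,\dots,c_k$ gives $\rk(G_{ii})\ge\rk(z_i^p)$ for all $i$ simultaneously.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
\ref{up:1}. Let $p:=\lfloor2\log n\rfloor+2$. If $z_A\ne0$ for some $A$ of size $p$, the even subsets of $A$ give $2^{p-1}>n^2$ linearly independent matrices by Lemma \ref{lem:indep}. This is impossible, so Lemma \ref{lem:comm} applies. Since $t\ge2p$, we obtain $\sum\rk(e_i^t)\le\sum\rk(z_i^p)\le(2\log n+1)n$.

\ref{up:2}. By Lemma \ref{lem:indep}, there are at most $n^2$ sets $A$ of size $p$ with $z_A\ne0$. Colour $[k]$ at random with $q:=\lceil n^{2/p}\rceil$ colours. The expected number of these sets which are monochromatic is at most $n^2q^{1-p}\le q$. Fix a colouring with at most $q$ of them and delete one element from each. Lemma \ref{lem:comm} applies to what remains of every colour class, and a deleted index contributes at most $n$. Hence $\sum\rk(z_i^p)\le q(p-1)n+qn=pqn$.
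\end{proof}

\section{Families with a common square}\label{sec:common}

If $z$ had an invertible square root $w$ commuting with the family, the matrices $e_i/w$ would represent a Clifford algebra. When $w$ has a kernel of dimension $b$, dividing by it $k$ times appears to cause an error of rank $bk$. We will show that the error spreads like a random walk and has rank only $O(b\sqrt k)$. This yields an approximate representation, whose dimension we then bound from below.

In this section, a \emph{module} is a finite-dimensional space $E$ with operators $w,e_1,\dots,e_k$, where the $e_i$ anticommute with each other, commute with $w$, and satisfy $e_i^2=w^2$. Images and preimages of submodules under these operators are submodules. The number $\dim\ker w=\dim(E/wE)$ does not increase when we pass to a submodule, a quotient or the dual.

Let $g=(g_1,\dots,g_d)$ be a sequence with $g_j\in\{w,e_1,\dots,e_k\}$ and $d\ge1$. A \emph{$g$-chain} in $E$ is a sequence $v_0,\dots,v_d\in E$ such that $wv_j=g_jv_{j-1}$ for every $j\in[d]$.

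\begin{lemma}\label{lem:chain}
Let $E$ be a module with $\dim\ker w\le b$.
\begin{enumerate}
\item\label{ch:1} Some submodule of dimension $O(b\sqrt d)$ contains all terms of all $g$-chains with $v_0=0$.
\item\label{ch:2} The initial terms of $g$-chains form a submodule of codimension $O(b\sqrt d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define submodules $N_0:=0$ and $N_j:=w^{-1}(g_jN_{j-1})$. A chain with $v_0=0$ has $v_d\in N_d$.

\begin{claim*}
For every $\ell\ge0$, $\dim(w^\ell N_d)\le4b\sqrt d\,\exp(-\ell/\sqrt d)$.
\end{claim*}

\begin{proof}
For a submodule $R$, the kernel of $g_j$ on $g_jR$ is contained in its kernel on $R$. Since $g_j^2=w^2$, this gives $2\dim(g_jR)\le\dim R+\dim(w^2R)$. Let $u_j(\ell):=\dim(w^\ell N_j)$. For $\ell\ge1$, we have $w^\ell N_j\subseteq g_jw^{\ell-1}N_{j-1}$. Hence
\[
u_j(\ell)\le\tfrac12\big(u_{j-1}(\ell-1)+u_{j-1}(\ell+1)\big)\quad(\ell\ge1)\,,\qquad u_j(0)\le u_j(1)+b\,.
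\]
With $\theta:=1/\sqrt d$, let
\[
U_j(\ell):=\frac b{1-\exp(-\theta)}\exp(-\theta\ell)(\cosh\theta)^j\,.
\]
This function satisfies the first relation with equality, and $U_j(0)\ge U_j(1)+b$. Induction on $j$ gives $u_j\le U_j$. Finally, $1-\exp(-\theta)\ge\theta/2$ and $(\cosh\theta)^d\le\exp(1/2)<2$.
\end{proof}

\ref{ch:1}. We use dyadic chaining. After appending copies of $w$ to $g$, and repeating the last term of each chain, we can assume that $d$ is a power of two. Let $d_\nu:=d/2^\nu$. We construct submodules $0=Q_{-1}\subseteq Q_0\subseteq\dots\subseteq Q_{\log d}$ such that, for $\nu\ge0$, every chain with $v_0=0$ has $v_j\in Q_\nu$ whenever $d_\nu$ divides $j$.

Let $0\le j<d$ be a multiple of $2d_\nu$. In $E/Q_{\nu-1}$, the terms $v_j,\dots,v_{j+d_\nu}$ form a chain starting at zero. So its last term lies in the submodule which the Claim associates with $(g_{j+1},\dots,g_{j+d_\nu})$. Let $R=Q_\nu/Q_{\nu-1}$ be the sum of these submodules; there are at most $2^\nu$ of them. For $\ell:=\lceil\nu\sqrt{d_\nu}\rceil$,
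\[
\dim R\le\ell b+\dim(w^\ell R)\le\ell b+2^\nu\cdot4b\sqrt{d_\nu}\exp(-\nu)\le(\nu+5)2^{-\nu/2}b\sqrt d\,.
\]
Summing over $\nu$ gives $\dim Q_{\log d}=O(b\sqrt d)$.

\ref{ch:2}. Let $D_d:=E$ and $D_{j-1}:=g_j^{-1}(wD_j)$. The set of initial terms is $D_0$. In the dual module, where the operators act by their transposes, let $N'_j:=(wD_j)^\perp=w^{-1}(D_j^\perp)$. Then $N'_d=\ker w$, $D_{j-1}^\perp=g_jN'_j$ and $N'_{j-1}=w^{-1}(g_jN'_j)$. The Claim for the sequence $(w,g_d,\dots,g_2)$ gives $\dim D_0^\perp\le\dim N'_1\le4b\sqrt d$.
\end{proof}

For $A,B\subseteq[k]$, let $A+B$ be their symmetric difference and
\[
\sg(A,B):=(-1)^{|\{(i,j)\in A\times B\,:\,i<j\}|}\,.
\]
The Clifford algebra on $k$ generators has a basis $\gamma_A$, $A\subseteq[k]$, with $\gamma_A\gamma_B=\sg(A,B)\gamma_{A+B}$.

\begin{lemma}\label{lem:approx}
Let $E$ be a module with $\dim\ker w\le b$. There are invertible operators $G_A$ on $E$, $A\subseteq[k]$, such that for all $A,B$,
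\[
\rk\big(G_AG_B-\sg(A,B)G_{A+B}\big)=O(b\sqrt k)\,.
\]
\end{lemma}

\begin{proof}
Let $g^A_j:=e_j$ if $j\in A$, and $g^A_j:=w$ otherwise. An \emph{$A$-chain} is a chain for $(g_1^A,\dots,g_k^A)$. Let $N_A$ and $D_A$ be the submodules of $E$ from parts \ref{ch:1} and \ref{ch:2} of Lemma \ref{lem:chain}. Since $A$-chains form a vector space, there is a linear operator $G_A$ on $E$ such that every $v\in D_A$ starts an $A$-chain ending in $G_Av$. We take $G_\emptyset=I$. Below, \emph{small} means $O(b\sqrt k)$.

Fix $A$ and $B$. Sending the initial term of an $A$-chain to its $j$-th term gives a well-defined linear map $\phi_j:D_A\to E/N_A$. These maps commute with $w$ and satisfy
\[
w\phi_j(v)=g_j^A\phi_{j-1}(v)\,,\qquad\phi_{j-1}(e_jv)=(-1)^{|A\cap[j-1]|}e_j\phi_{j-1}(v)\,.
\]
The second identity holds because, if $(v_i)$ is an $A$-chain, then so is $((-1)^{|(A\setminus\{j\})\cap[i]|}e_jv_i)$.

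Let $a_0,\dots,a_k$ be a $B$-chain in the module $D_A$, and put $c_j:=w\phi_j(a_j)$. As $g_j^Ag_j^B=wg_j^{A+B}$, we have
\[
wc_j=g_j^A\phi_{j-1}(wa_j)=g_j^A\phi_{j-1}(g_j^Ba_{j-1})=s_jg_j^{A+B}c_{j-1}\,,
\]
where $s_j=(-1)^{|A\cap[j-1]|}$ for $j\in B$, and $s_j=1$ otherwise. Hence $(s_1\cdots s_jc_j)$ is an $(A+B)$-chain in $E/N_A$. It starts at the class of $v:=wa_0$ and ends at the class of $\sg(A,B)G_A(wa_k)$.

Suppose that also $v\in D_{A+B}$. Then another $(A+B)$-chain leads from $v$ to $G_{A+B}v$. Lemma \ref{lem:chain}\ref{ch:1}, applied to $E/N_A$, shows that $G_A(wa_k)-\sg(A,B)G_{A+B}v$ lies in a subspace $N'\subseteq E$ of small dimension which depends only on $A$ and $B$. Furthermore, $(wa_j)$ is a $B$-chain starting at $v$, and so $G_Bv-wa_k\in N_B$. Altogether,
\[
\big(G_AG_B-\sg(A,B)G_{A+B}\big)v\in N'+G_AN_B\,.
\]
This holds for every $v\in wD'\cap D_{A+B}$, where $D'$ is the set of initial terms of $B$-chains in $D_A$. By Lemma \ref{lem:chain}\ref{ch:2}, applied to $E$ and to $D_A$, this space has small codimension in $E$. The rank bound follows.

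The case $A=B$ shows that $\ker G_A$ has small dimension. We can therefore make every $G_A$ invertible by a change of small rank, which preserves the bound.
\end{proof}

We next need the fact that an almost invariant operator is close to an invariant one. Results of this type are due to Wagner \cite{Wagner} and to Kazhdan and Polishchuk \cite{KP}, from whom we take the passage to graphs; see also Polishchuk and Ryan \cite{PR}. We include a proof of the form we use, without claiming novelty.

\begin{lemma}\label{lem:inv}
Let $\mathcal G$ be a finite group of operators on a finite-dimensional complex space $V$. If $\rk(gX-Xg)\le r$ for every $g\in\mathcal G$, then $\rk(X-X')\le2r$ for some $X'$ commuting with $\mathcal G$.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq V\oplus V$ be the graph of $X$. For subspaces of $V\oplus V$, let $d(U,W):=2\dim(U+W)-\dim U-\dim W$. Let $f(U)$ be the average of $d(U,g\Gamma)$ over $g\in\mathcal G$. Then $f(\Gamma)\le2r$ and $f(U+U')+f(U\cap U')\le f(U)+f(U')$. So the minimisers of $f$ are closed under sums, and the largest minimiser $U$ is $\mathcal G$-invariant. It satisfies $d(U,\Gamma)=f(U)\le2r$.

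The space $U_0:=U\cap(0\oplus V)$ meets $\Gamma$ trivially, so $\dim U_0\le\dim U-\dim(U\cap\Gamma)$. By Maschke's theorem, $U_0$ has an invariant complement $U_1$ in $U$. Then $U_1$ is the graph of an equivariant map on an invariant subspace of $V$. Extend this map to $X'$ by zero on an invariant complement. We obtain
\[
\dim\ker(X-X')\ge\dim(U_1\cap\Gamma)\ge2\dim(U\cap\Gamma)-\dim U=\dim V-d(U,\Gamma)\,.\qedhere
\]
\end{proof}

The following lemma has a known counterpart for the Hilbert--Schmidt norm \cite[Lemma 3.1]{Slofstra}. For rank, we argue by counting dimensions.

\begin{lemma}\label{lem:dim}
There is a constant $\eta>0$ such that the following holds for every even $k$. If invertible matrices $G_A\in\C^{n\times n}$, $A\subseteq[k]$, satisfy $\rk(G_AG_B-\sg(A,B)G_{A+B})\le\eta n$ for all $A,B$, then $2^k\le2n^2$.
\end{lemma}

\begin{proof}
Let $W$ be the Clifford algebra, of dimension $K:=2^k$. Put $\chi(A,B):=\sg(A,B)\sg(B,A)=(-1)^{|A||B|-|A\cap B|}$, and define operators on $W$ by
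\[
L_A\gamma_B:=\gamma_A\gamma_B\,,\qquad R_A\gamma_B:=\gamma_{A+B}\,,\qquad\Delta_A\gamma_B:=\chi(A,B)\gamma_B\,.
\]
As $k$ is even, the pairing $\chi$ is non-degenerate. So the functions $\chi(\cdot,B)$ are exactly the characters of the group of subsets of $[k]$, and the $R_A$ are simultaneously similar to the $\Delta_A$.

For operators on $\C^n\otimes W$, write $X\approx Y$ if $\rk(X-Y)=O(\eta nK)$. The invertible operator $\Phi(v\otimes\gamma_B):=G_Bv\otimes\gamma_B$ satisfies
\[
\Phi(I\otimes L_A)\approx(G_A\otimes R_A)\Phi\,,\qquad\Phi(G_A\otimes\Delta_A)\approx(G_A\otimes I)\Phi\,,
\]
as one checks on each $\C^n\otimes\gamma_B$. Hence there is an invertible $\Psi$ such that
\[
\pi_A:=\Psi(I\otimes L_A)\Psi^{-1}\approx G_A\otimes I\qquad\text{for every }A\,.
\]
The operators $\pm\pi_A$ form a finite group. Its commutant $\mathcal C$ has dimension $n^2K$, because the operators on $W$ which commute with every $L_A$ are the right multiplications.

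Let $X$ be any operator on $W$. Then $I\otimes X$ commutes with $G_A\otimes I$, and so $(I\otimes X)\pi_A\approx\pi_A(I\otimes X)$. If $\eta$ is small enough, Lemma \ref{lem:inv} gives $X'\in\mathcal C$ with
\begin{equation}\label{eq:close}
\rk(I\otimes X-X')\le nK/8\,.
\end{equation}
The pairs $(X,X')$ with $X'\in\mathcal C$ satisfying (\ref{eq:close}) form an algebraic set. Every $X$ occurs in it, so its dimension is at least $K^2$. If $X_1$ and $X_2$ are paired with the same $X'$, then $\rk(X_1-X_2)\le K/4$. The $K\times K$ matrices of rank at most $K/4$ form a variety of dimension at most $K^2/2$. Projecting to $X'$ thus gives $K^2\le n^2K+K^2/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:common}]
Suppose that $k>2\log n+4$. After discarding some matrices, we can assume that $k$ is even and $2\log n+3<k\le2\log n+5$. The matrices
\[
w:=\begin{pmatrix}0&z\\I&0\end{pmatrix}\,,\qquad\begin{pmatrix}e_i&0\\0&e_i\end{pmatrix}\,,\quad i\in[k]\,,
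\]
make $\C^{2n}$ a module with $b:=\dim\ker w=\dim\ker z\le cn/\sqrt{\log2n}$. Hence $b\sqrt k\le\sqrt5\,cn$. If $c$ is small enough, Lemmas \ref{lem:approx} and \ref{lem:dim} give $2^k\le8n^2$. This means $k\le2\log n+3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:common}]
We can assume that $k>2\log n+4$. Let $L:=\log2n$. The image of $z^j$ is invariant under the family, and Theorem \ref{thm:common} applied to it gives $\rk(z^{j+1})\le(1-c/\sqrt L)\rk(z^j)$. Hence $\rk(z^p)\le n\exp(-cp/\sqrt L)$.

If $z^p\ne0$, Lemma \ref{lem:indep} gives $\binom kp\le n^2$, and so $k\le pn^{2/p}$. Whether or not $z^p$ vanishes, we obtain
\[
\sum_i\rk(e_i^{2p})=k\cdot\rk(z^p)\le n\cdot p\exp\big(2L/p-cp/\sqrt L\big)\,.
\]
This is at most $n$ if $p=\lceil C'L^{3/4}\rceil$ and $C'$ is a sufficiently large constant.
\end{proof}

\section{Sum-of-squares formulas}\label{sec:sos}

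Example 1 gives unbalanced formulas in which the number of squares is optimal up to a constant factor. The Hurwitz--Radon formulas achieve this only for $r$ exponential in $k$.

\begin{prop}
For every $k\ge2$, there is $1\le r\le k^{O(\log k)}$ such that $(x_1^2+\dots+x_k^2)(y_1^2+\dots+y_r^2)$ is a sum of $22r$ squares of complex bilinear forms.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:base} with $T=m$, where $m$ is the least admissible number with $2^m\ge k$. Let $r:=\rk(z)\ge n/11$, and choose matrices $U,V$ with $UzV=I_r$. The matrix $e(x):=\sum_{i\le k}x_ie_i$ satisfies $e(x)^2=(\sum x_i^2)z$. So the given polynomial equals $(y^\tr Ue(x))\cdot(e(x)Vy)$, a sum of $n$ products of two bilinear forms. Each product is a sum of two squares.
\end{proof}

Conversely, upper bounds matching our constructions would give lower bounds on $\sigma(k)$.

\begin{prop}
\begin{enumerate}
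\item\label{sos:1} If $\rho_{2p}(n)=O(n^{1+\theta})$ for some fixed $p$ and $\theta<1/p$, then $\sigma(k)=\Omega(k^{1+\eps})$ for some $\eps>0$.
\item\label{sos:2} Fix $0<\eps<1$. If anticommuting families with a common square of rank at least $(1-\eps)n$ have size $n^{o(1)}$, then $\sigma(k)/k\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The construction in \cite[Section 6]{H14} gives a layered anticommuting family of $k$ matrices of dimension $\sigma(k)+2k\le3\sigma(k)$ with a common square of rank $k$. By Lemma \ref{lem:power}, its $p$-th power has $\rk(Z^p)\ge k^p$. Hence $k^{p+1}=O(\sigma(k)^{p(1+\theta)})$, which gives \ref{sos:1}.

If $\sigma(k)=O(k)$ for infinitely many $k$, then $\delta=\Omega(1)$ for these $k$. A bounded power then has dimension $n=k^{O(1)}$ and $\rk(Z)\ge(1-\eps)n$, which gives \ref{sos:2}.
\end{proof}

By \cite{HWY}, the conclusion of \ref{sos:1} implies an exponential lower bound on non-commutative circuits computing the permanent.

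\end{document}
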